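# A short proof of uniqueness and stability in Calderón's problem on rough domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claret, Hinz and Rozanova-Pierrat proved three theorems on Calderón's inverse problem for Sobolev extension domains: stability at the boundary, uniqueness for Lipschitz conductivities, and logarithmic stability. We give a short, self-contained proof of all three, under weaker assumptions on the domain. We do not quote the Caro–Rogers uniqueness theorem or its ingredients, so we also obtain a short proof of that theorem.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a nonempty bounded open set, and give $\mathcal B=H^1(\Omega)/H^1_0(\Omega)$ the quotient norm. Let $\gamma\in L^\infty(\Omega)$ have a positive lower bound. Each class in $\mathcal B$ contains exactly one weak solution $u$ of $\nabla\cdot(\gamma\nabla u)=0$, namely the minimiser of $\int_\Omega\gamma|\nabla u|^2$. The Dirichlet-to-Neumann map $\Lambda_\gamma:\mathcal B\to\mathcal B'$ is defined by
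$$\langle\Lambda_\gamma[u],[v]\rangle=\int_\Omega\gamma\nabla u\cdot\nabla v,\qquad v\in H^1(\Omega).$$
We allow complex $u$ and $v$, which does not change operator norms. Dot products and the pairings $\langle\cdot,\cdot\rangle$ are bilinear.

**Theorem.** *Let $\gamma_1,\gamma_2\ge\ell>0$ and $\varepsilon=\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_{\mathcal B\to\mathcal B'}$.*

**(i)** *If $n\ge2$ and $\gamma_1,\gamma_2\in C(\overline\Omega)$, then $|\gamma_1-\gamma_2|\le\varepsilon$ on $\partial\overline\Omega$, the boundary of the closure of $\Omega$.*

**(ii)** *If $n\ge3$, $\partial\Omega$ has Lebesgue measure zero, $\gamma_1,\gamma_2$ are Lipschitz on $\overline\Omega$, and $\varepsilon=0$, then $\gamma_1=\gamma_2$.*

**(iii)** *If $n\ge3$, $\|\gamma_j\|_{W^{2,\infty}(\Omega)}\le L$, each $\gamma_j$ is constant outside a compact subset of $\Omega$, and $\varepsilon<1$, then*
$$\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C|\log\varepsilon|^{-\delta},\qquad \delta=\frac1{2(n+2)(n+3)}.$$
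*Here $C=C(n,\ell,L,\operatorname{diam}\Omega)$, and the right side means $0$ if $\varepsilon=0$.*

This contains the three inverse theorems of Claret, Hinz and Rozanova-Pierrat [CHR, Theorems 3.9, 3.10 and 3.18]. They work on bounded $H^1$-extension domains. Their trace space is the range of a trace operator with kernel $H^1_0(\Omega)$, normed by minimal extension. It is therefore $\mathcal B$, and their Poincaré–Steklov operator is $\Lambda_\gamma$.

For their versions of (i) and (ii) they also assume an *exterior corkscrew condition*. It gives $c>0$ such that every small ball $B(x_0,r)$ centred on $\partial\Omega$ contains a ball of radius $cr$ disjoint from $\overline\Omega$. This implies $\partial\Omega=\partial\overline\Omega$. It also implies $|\partial\Omega|=0$, because $\partial\Omega$ has no Lebesgue density point.

### Previous results

For $n\ge3$, uniqueness for smooth conductivities is due to Sylvester and Uhlmann [SU], and logarithmic stability to Alessandrini [A1]. Boundary determination goes back to Kohn and Vogelius [KV], and on Lipschitz domains to Alessandrini [A2] and Brown [B2].

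Haberman and Tataru [HT] proved uniqueness for $C^1$ conductivities, and for Lipschitz ones with $\nabla\log\gamma$ small. Caro and Rogers [CR] removed the smallness condition, proving (ii) on Lipschitz domains. Their main step transfers a Carleman estimate to negative-order spaces of Haberman–Tataru type, using commutator and pseudolocality estimates. The uniqueness proof in [CHR] invokes that argument.

The simplest earlier proof I know for Lipschitz conductivities is that of Caro, García-Ferrero and Rogers [CGR], again on Lipschitz domains. It replaces the commutator estimates by a contraction argument in new two-parameter Banach spaces. It uses the Faddeev inverse and the localisation lemma and averaging of [HT].

On Lipschitz domains, uniqueness is also known for rougher conductivities, by heavier methods. The class $W^{1,n}$ is treated in [H] for $n=3,4$ and in the preprint [CJLT] for $n\ge4$. The preprint [L] treats $C^\alpha$ with $\alpha>0.8146\ldots$ for $n=3$. We do not recover these results.

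### What is new

1. **Exponential solutions.** We solve the remainder equation in $L^2$ only, by duality from the ordinary Carleman estimate. The Haberman–Tataru bound is then read off from the equation (Lemma 2). This replaces both the transfer argument of [CR] and the contraction argument of [CGR], and needs no localisation lemma.
2. **Averaging.** We keep the complex frequency on a complex line. The averaging estimate then reduces to the local integrability of $1/|z|$ in the plane (Lemma 3).
3. **The boundary.** Explicit harmonic functions replace the variable-coefficient singular solutions that [CHR] takes from [A2]. No geometry of $\partial\Omega$ enters.
4. **One interior estimate.** Proposition 4 gives both (ii) and (iii), without normal derivatives or a Schrödinger boundary map.

The statements are also stronger than those in [CHR]. Parts (i) and (iii) hold on every bounded open set, and (i) has constant $1$ and needs only continuity. Part (ii) covers every bounded $H^1$-extension domain, with no corkscrew condition. Indeed, such a domain satisfies $|\Omega\cap B(x,r)|\ge cr^n$ for $x\in\overline\Omega$ and $r\le1$ [HKT, Theorem 2], so $|\partial\Omega|=0$.

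The proof of the Theorem uses only textbook facts. Citations from here on give credit.

## 2. The boundary: proof of (i)

We test $\Lambda_\gamma$ on data whose energy concentrates at a point, an idea from [KV, A2, B2].

Let $x_0\in\partial\overline\Omega$. There are points outside $\overline\Omega$ arbitrarily close to $x_0$. Take one, at distance $t$, and choose coordinates in which it is the origin and $x_0=(t,0,\dots,0)$. For $\nu\in\mathbb N$ put
$$H_\nu(x)=|x|^{2-n}\left(\frac{2t\,(x_1+ix_2)}{|x|^2}\right)^{\nu}.$$
This is the Kelvin transform of a harmonic polynomial, so it is harmonic near $\overline\Omega$. As $\nu\to\infty$:

- The bracket has modulus at most $2/3$ for $|x|\ge3t$, so $\nabla H_\nu\to0$ uniformly on $\Omega\setminus B(x_0,4t)$.
- The bracket equals $2$ at $x_0\in\overline\Omega$, and $\Omega$ is open, so $\|H_\nu\|_{L^2(\Omega)}\to\infty$.
- By homogeneity $(\nu+n-2)|H_\nu|\le|x||\nabla H_\nu|$, so $\|H_\nu\|_{L^2(\Omega)}/\|\nabla H_\nu\|_{L^2(\Omega)}\to0$.

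Hence, for large $\nu$, the harmonic function $h=H_\nu/\|\nabla H_\nu\|_{L^2(\Omega)}$ satisfies
$$\int_\Omega|\nabla h|^2=1,\qquad \int_\Omega|h|^2\le t,\qquad \int_{\Omega\setminus B(x_0,4t)}|\nabla h|^2\le t.$$

Let $\gamma\in\{\gamma_1,\gamma_2\}$, let $u$ be the $\gamma$-solution in the class $[h]$, and put
$$E_\gamma=\langle\Lambda_\gamma[h],[\bar h]\rangle=\int_\Omega\gamma|\nabla u|^2.$$
Since $h$ is harmonic and $u-h\in H^1_0(\Omega)$, we have $\int_\Omega\nabla u\cdot\nabla\bar h=1$. Cauchy–Schwarz and the minimality of $u$ give the classical bounds
$$\Big(\int_\Omega\gamma^{-1}|\nabla h|^2\Big)^{-1}\le E_\gamma\le\int_\Omega\gamma|\nabla h|^2 .$$
As $t\to0$, both bounds tend to $\gamma(x_0)$ by continuity. Since $|E_{\gamma_1}-E_{\gamma_2}|\le\varepsilon\|h\|_{H^1(\Omega)}^2\le\varepsilon(1+t)$, part (i) follows. ∎

## 3. Exponential solutions

Fix an open ball $B$ centred at the origin. In Sections 3 and 4, conductivities satisfy:

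**(H)** $\gamma$ is positive and Lipschitz on $\mathbb R^n$, and constant outside $B$.

Constants, including those in $\lesssim$, depend only on $n$, $B$ and upper bounds for $\gamma$, $1/\gamma$ and $|\nabla\gamma|$. We write $\|\cdot\|$ for the $L^2$ norm and use the unitary Fourier transform. Put $a=\nabla\log\gamma$, which is bounded and supported in $\overline B$.

Let $\zeta\in\mathbb C^n$ satisfy $\zeta\cdot\zeta=0$ and $\tau:=|\operatorname{Re}\zeta|=|\operatorname{Im}\zeta|\ge1$. Conjugating $\nabla$ and $\Delta$ by $e^{\zeta\cdot x}$ gives
$$\nabla_\zeta=\nabla+\zeta,\qquad \Delta_\zeta=\Delta+2\zeta\cdot\nabla .$$
The symbol of $\Delta_\zeta$ is $p_\zeta(\xi)=-|\xi|^2+2i\zeta\cdot\xi$. Following [HT], set
$$m_\zeta=\tau+|p_\zeta|,\qquad \|w\|_{X_\zeta}=\|m_\zeta^{1/2}\hat w\|,\qquad \|f\|_{Y_\zeta}=\|m_\zeta^{-1/2}\hat f\| .$$

Taking the real part of $p_\zeta$ gives $|\xi|^2\le|p_\zeta|+2\tau|\xi|$, so $|\xi|^2\le2|p_\zeta|+4\tau^2\le4\tau m_\zeta$. Together with $\tau\le m_\zeta$, this yields
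$$\tau\|w\|+\|\nabla w\|\lesssim\tau^{1/2}\|w\|_{X_\zeta},\tag{1}$$
$$\|g\|_{Y_\zeta}\le\tau^{-1/2}\|g\|,\qquad \|\nabla_\zeta\cdot G\|_{Y_\zeta}\lesssim\tau^{1/2}\|G\|.\tag{2}$$
Since $m_\zeta^{1/2}\le\tau^{1/2}+|p_\zeta|m_\zeta^{-1/2}$, every $w\in L^2(\mathbb R^n)$ satisfies
$$\|w\|_{X_\zeta}\le\tau^{1/2}\|w\|+\|\Delta_\zeta w\|_{Y_\zeta}.\tag{3}$$
Finally, $m_{-\zeta}(-\xi)=m_\zeta(\xi)$, so for $f\in H^{-1}$ and $w\in H^1$,
$$|\langle f,w\rangle|\le\|f\|_{Y_{-\zeta}}\|w\|_{X_\zeta}.\tag{4}$$

The first lemma is the standard $L^2$ Carleman estimate with a convexified weight, as in [KSU, CR, CGR].

**Lemma 1.** *There is a constant $\tau_0\ge1$ such that, for $\tau\ge\tau_0$ and $\psi\in C_c^\infty(2B)$,*
$$\tau^{1/2}\|\psi\|_{X_\zeta}\lesssim\|\Delta_\zeta\psi+a\cdot\nabla_\zeta\psi\| .$$

*Proof.* Rotate so that $\operatorname{Re}\zeta=(-\tau,0,\dots,0)$. Put
$$M=1+9\|a\|_\infty^2,\qquad \varphi=\tau x_1+\tfrac12Mx_1^2,\qquad \rho=\tau+Mx_1 .$$
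Choose $\tau_0$ so that $\rho\ge\tau/2\ge\sqrt M$ on $2B$ whenever $\tau\ge\tau_0$. Let $u=e^{\zeta\cdot x}\psi$, $v=e^\varphi u$ and $N=\|e^\varphi\Delta u\|$.

We have $e^\varphi\Delta u=(S-A)v$, where $S=\Delta+\rho^2$ is symmetric and $A=2\rho\,\partial_1+M$ is antisymmetric. Since $AS-SA=4M(\rho^2-\partial_1^2)$,
$$N^2=\|Sv\|^2+\|Av\|^2+4M\big(\|\rho v\|^2+\|\partial_1v\|^2\big).$$
Thus $\|\rho v\|\le N/(2\sqrt M)$ and $\|v\|\le N/(2M)$. It follows that
$$\|\nabla v\|^2=\|\rho v\|^2-\operatorname{Re}\int\bar v\,(S-A)v\le N^2/M .$$
Therefore $\|e^\varphi a\cdot\nabla u\|\le\|a\|_\infty(\|\nabla v\|+\|\rho v\|)\le N/2$.

On $2B$, the factor $|e^{\varphi+\zeta\cdot x}|=e^{Mx_1^2/2}$ lies between $1$ and a constant. So by (3) and (2),
$$\tau^{1/2}\|\psi\|_{X_\zeta}\le\tau\|\psi\|+\|\Delta_\zeta\psi\|\le2N\le4\|e^\varphi(\Delta u+a\cdot\nabla u)\|\lesssim\|\Delta_\zeta\psi+a\cdot\nabla_\zeta\psi\|.\qquad∎$$

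The next lemma is the main simplification.

**Lemma 2.** *Let $\tau\ge\tau_0$, and let $f\in H^{-1}(\mathbb R^n)$ be supported in $\overline B$. There is $r\in H^1(\mathbb R^n)$ with*
$$\Delta_\zeta r-\nabla_\zeta\cdot(ar)=f\quad\text{in }B,\qquad \|r\|_{X_\zeta}\lesssim\|f\|_{Y_\zeta}.$$

*Proof.* Apply (4) and Lemma 1 with $-\zeta$ in place of $\zeta$. For $\psi\in C_c^\infty(2B)$ we get
$$|\langle f,\psi\rangle|\lesssim\tau^{-1/2}\|f\|_{Y_\zeta}\,\|\Delta_{-\zeta}\psi+a\cdot\nabla_{-\zeta}\psi\| .$$
By the Hahn–Banach and Riesz theorems, there is $w\in L^2(2B)$ with $\tau^{1/2}\|w\|\lesssim\|f\|_{Y_\zeta}$ and
$$\int w\,(\Delta_{-\zeta}\psi+a\cdot\nabla_{-\zeta}\psi)=\langle f,\psi\rangle$$
for all such $\psi$. That is, $\Delta_\zeta w-\nabla_\zeta\cdot(aw)=f$ as distributions in $2B$.

Fix $\chi\in C_c^\infty(2B)$ equal to $1$ near $\overline B$, and put $r=\chi w$. Since $a$ and $f$ are supported in $\overline B$,
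$$\Delta_\zeta r=f+\nabla_\zeta\cdot\big((a+2\nabla\chi)w\big)-w\Delta\chi\quad\text{in }\mathbb R^n .$$
Now (3) and (2) give
$$\|r\|_{X_\zeta}\lesssim\|f\|_{Y_\zeta}+\tau^{1/2}\|w\|\lesssim\|f\|_{Y_\zeta}.$$
In particular $r\in H^1(\mathbb R^n)$, by (1). ∎

The last step needs no smallness of $a$, because $\|w\|$ has already been bounded and nothing has to be absorbed.

We now obtain solutions of Sylvester–Uhlmann type. Let $s=\sqrt\gamma$ and $e_k=e^{ik\cdot x}$, where $k\in\mathbb R^n$ and $k\cdot\zeta=0$. Take $r$ from Lemma 2 with
$$f=e_k(\Delta s+|k|^2s\mathbf 1_B),\qquad\text{and set}\qquad u=\gamma^{-1}e^{\zeta\cdot x}(se_k+r)\in H^1(B).\tag{5}$$
Then $\nabla\cdot(\gamma\nabla u)=0$ in $B$. Indeed, $E=e^{\zeta\cdot x}e_k$ satisfies $\Delta E=-|k|^2E$, so in $B$
$$\nabla\cdot\big(\gamma\nabla(E/s)\big)=s\Delta E-E\Delta s=-e^{\zeta\cdot x}f,$$
$$\nabla\cdot\big(\gamma\nabla(e^{\zeta\cdot x}r/\gamma)\big)=e^{\zeta\cdot x}\big(\Delta_\zeta r-\nabla_\zeta\cdot(ar)\big)=e^{\zeta\cdot x}f .$$

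It remains to choose $\zeta$ so that $\|f\|_{Y_\zeta}$ is small. The idea of doing this by averaging is from [HT]. For $T\ge1$ and $f\in H^{-1}(\mathbb R^n)$, put
$$[f]_T^2=\int\frac{|\hat f(\xi)|^2}{T+|\xi|^2}\,d\xi .$$
Then $[f]_T\le\|f\|_{H^{-1}}$, and $[f]_T\to0$ as $T\to\infty$ by dominated convergence. If $f\in L^2$, then $[f]_T\le T^{-1/2}\|f\|$.

**Lemma 3.** *Let $n\ge3$, $k\in\mathbb R^n$ and $T\ge1$. Given four elements of $H^{-1}(\mathbb R^n)$, there is $\zeta$ with $\zeta\cdot\zeta=k\cdot\zeta=0$ and $T<\tau<2T$ such that each of them satisfies $\|f\|_{Y_{\pm\zeta}}\le12[f]_T$, for both signs.*

*Proof.* Choose orthonormal vectors $\eta,\theta$ perpendicular to $k$. Let $\zeta=z(\eta+i\theta)$ with $z\in\mathbb C$, so that $\tau=|z|$. Write $\mathbb E$ for the mean over the annulus $T<|z|<2T$.

For fixed $\xi\ne0$ we have $p_\zeta(\xi)=-|\xi|^2(1-\lambda z)$, with $\lambda\in\mathbb C$ independent of $z$. If $|\lambda|\le1/(4T)$, then $|1-\lambda z|\ge1/2$ on the annulus. Otherwise the annulus lies within distance $6T$ of $1/\lambda$, and
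$$\mathbb E\,\frac1{|1-\lambda z|}\le\frac{4T}{3\pi T^2}\int_{\{y\in\mathbb R^2:\,|y|<6T\}}\frac{dy}{|y|}=16 .$$
In both cases
$$\mathbb E\,m_\zeta(\xi)^{-1}\le\min\{T^{-1},16|\xi|^{-2}\}\le\frac{17}{T+|\xi|^2}.$$
By Tonelli's theorem and the symmetry $z\mapsto-z$, we get $\mathbb E\|f\|_{Y_{\pm\zeta}}^2\le17[f]_T^2$.

Sum the ratios $\|f\|^2_{Y_{\pm\zeta}}/[f]_T^2$ over both signs and the nonzero given elements. The sum has mean at most $8\cdot17<144$, so it is below $144$ for some $z$. ∎

## 4. The interior estimate

Let $n\ge3$ and $\overline\Omega\subset B$. Suppose that $\gamma_1,\gamma_2$ satisfy (H) and agree almost everywhere outside $\Omega$. Put
$$s_j=\sqrt{\gamma_j},\qquad \sigma=\log(s_1/s_2),\qquad b=s_2\nabla s_1-s_1\nabla s_2=s_1s_2\nabla\sigma .$$
Both $\sigma$ and $b$ are supported in $\overline\Omega$. Define
$$D(\phi)=\int_Bb\cdot\nabla\frac{\phi}{\gamma_1\gamma_2},\qquad q(\phi)=D(s_1s_2\phi).$$
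Then $|D(\phi)|\lesssim\|\phi\|_{W^{1,1}(B)}$. So $q$ is a compactly supported distribution with $\|q\|_{H^{-1}}\lesssim1$. It is the weak form, as in [B1], of $\Delta s_2/s_2-\Delta s_1/s_1$.

Since $(\gamma_1-\gamma_2)/(s_1s_2)=e^\sigma-e^{-\sigma}$, we have
$$q(\gamma_1-\gamma_2)=\int(\gamma_1+\gamma_2)|\nabla\sigma|^2 .\tag{6}$$
So it suffices to estimate $q$.

**Proposition 4.** *Let $k\in\mathbb R^n$ and $\kappa=1+|k|$. Put $f_1=e_k(\Delta s_1+|k|^2s_1\mathbf 1_B)$ and $f_2=\Delta s_2$. There is a constant $C_0>0$ such that, for all $T\ge\tau_0$,*
$$|q(e_k)|\lesssim[f_1]_T+\kappa[f_2]_T+\kappa^2e^{C_0T}\varepsilon .\tag{7}$$

*Proof.* Let $u_j\in H^1(B)$ solve $\nabla\cdot(\gamma_j\nabla u_j)=0$. Test these equations with $(1-s_2/s_1)u_2$ and $(1-s_1/s_2)u_1$ respectively. Both test functions have compact support in $B$, and we get
$$\int_B(\gamma_1-s_1s_2)\nabla u_1\cdot\nabla u_2=-\int_Bu_2\,b\cdot\nabla u_1,$$
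$$\int_B(\gamma_2-s_1s_2)\nabla u_1\cdot\nabla u_2=\int_Bu_1\,b\cdot\nabla u_2 .$$
Subtracting, and using the symmetry of $\Lambda_{\gamma_2}$, gives Alessandrini's identity in the form
$$D(\gamma_1\gamma_2u_1u_2)=\int_\Omega(\gamma_2-\gamma_1)\nabla u_1\cdot\nabla u_2=\langle(\Lambda_{\gamma_2}-\Lambda_{\gamma_1})[u_1],[u_2]\rangle .\tag{8}$$

Define distributions $g_1(\phi)=D(s_2\phi)$ and $g_2(\phi)=D(s_1e_k\phi)$. By the product rule,
$$\|f_1\|_{H^{-1}}\lesssim\kappa^2,\qquad \|f_2\|_{H^{-1}}+\|g_1\|_{H^{-1}}\lesssim1,\qquad \|g_2\|_{H^{-1}}\lesssim\kappa .$$
Choose $\zeta$ by Lemma 3 for $f_1,f_2,g_1,g_2$. Apply (5) to $(\gamma_1,\zeta,k)$ and to $(\gamma_2,-\zeta,0)$. This gives solutions
$$u_1=\gamma_1^{-1}e^{\zeta\cdot x}(s_1e_k+r_1),\qquad u_2=\gamma_2^{-1}e^{-\zeta\cdot x}(s_2+r_2),$$
with $\|r_1\|_{X_\zeta}\lesssim[f_1]_T\lesssim\kappa^2$ and $\|r_2\|_{X_{-\zeta}}\lesssim[f_2]_T\lesssim1$.

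By (1) and $\tau<2T$, the right side of (8) has modulus at most
$$\varepsilon\|u_1\|_{H^1(B)}\|u_2\|_{H^1(B)}\lesssim\kappa^2e^{C_0T}\varepsilon .$$
The left side of (8) equals
$$q(e_k)+g_1(r_1)+g_2(r_2)+D(r_1r_2).$$
By (4) and the choice of $\zeta$, we have $|g_1(r_1)|\lesssim[f_1]_T$ and $|g_2(r_2)|\lesssim\kappa[f_2]_T$. In the last term, the factors $\tau^{\pm1/2}$ from (1) cancel:
$$|D(r_1r_2)|\lesssim\|r_1\|_{H^1}\|r_2\|+\|r_1\|\,\|r_2\|_{H^1}\lesssim\|r_1\|_{X_\zeta}\|r_2\|_{X_{-\zeta}}\lesssim[f_1]_T .$$
This proves (7). ∎

## 5. Uniqueness and stability

### Proof of (ii)

By (i), $d=\gamma_1-\gamma_2$ vanishes on $\partial\overline\Omega$. Its extension by zero is Lipschitz on $\mathbb R^n$, because every segment from $\overline\Omega$ to its complement meets $\partial\overline\Omega$.

Let $L>0$ be a Lipschitz constant for $\gamma_1$. Extend the conductivities to $\mathbb R^n$ by
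$$\gamma_1(x)=\max\Big\{\ell,\ \sup_{y\in\Omega}\big(\gamma_1(y)-L|x-y|\big)\Big\},\qquad \gamma_2=\gamma_1-d .$$
Both satisfy (H) for a large ball $B\supset\overline\Omega$. They agree outside $\overline\Omega$. Since $|\partial\Omega|=0$, they agree almost everywhere outside $\Omega$.

Fix $k$ and let $T\to\infty$ in (7). As $\varepsilon=0$, this gives $q(e_k)=0$. Hence $q=0$, and $\nabla\sigma=0$ by (6). Since $\sigma$ has compact support, $\sigma=0$, that is, $\gamma_1=\gamma_2$. ∎

### Proof of (iii)

Constants now depend only on $n,\ell,L$ and $\operatorname{diam}\Omega$. Translate so that $0\in\Omega$, and let $B$ have radius $2\operatorname{diam}\Omega$. Extend $\gamma_j$ by its constant value $c_j$ near $\partial\Omega$. The extension lies in $W^{2,\infty}(\mathbb R^n)$ with the same norm.

Since $\partial\overline\Omega\neq\emptyset$, part (i) gives $|c_1-c_2|\le\varepsilon$. Replace $\gamma_2$ by $(c_1/c_2)\gamma_2$. As $\Lambda_{c\gamma}=c\Lambda_\gamma$ and $\|\Lambda_{\gamma_2}\|\le L$, this changes $\gamma_2$ in sup norm, and $\Lambda_{\gamma_2}$ in operator norm, by at most $L\varepsilon/\ell$. So we may assume that $\gamma_1=\gamma_2$ outside $\Omega$ and $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|\lesssim\varepsilon$.

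Now $\|f_1\|\lesssim\kappa^2$ and $\|f_2\|\lesssim1$, so (7) gives
$$|q(e_k)|\lesssim(1+|k|)^2\big(T^{-1/2}+e^{C_0T}\varepsilon\big),\qquad T\ge\tau_0 .$$
If $\varepsilon=0$, we conclude as in (ii). If $\varepsilon$ exceeds a fixed positive constant, the claim is trivial because the conductivities are bounded.

For small $\varepsilon>0$, take $T=|\log\varepsilon|/(2C_0)$ and put $\mu=|\log\varepsilon|^{-1/2}\le1$. Then $|\hat q(k)|\lesssim(1+|k|)^2\mu$ for all $k$. The function $d=\gamma_1-\gamma_2$ satisfies $\|\hat d\|_\infty+\|d\|_{H^2}\lesssim1$. Splitting Parseval's integral at $|k|=K\ge1$, we find
$$|q(d)|\lesssim K^{n+2}\mu+K^{-1}\|q\|_{H^{-1}}\|d\|_{H^2}\lesssim K^{n+2}\mu+K^{-1}.$$
Take $K=\mu^{-1/(n+3)}$. Poincaré's inequality in $H^1_0(B)$ and (6) give
$$\|\sigma\|^2\lesssim\|\nabla\sigma\|^2\lesssim\mu^{1/(n+3)} .$$

Finally, $\sigma$ has Lipschitz constant $\lesssim1$ on $\mathbb R^n$. So $|\sigma|\ge\frac12\|\sigma\|_\infty$ on a ball of radius $\gtrsim\|\sigma\|_\infty$. Therefore
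$$\|\gamma_1-\gamma_2\|_\infty^{n+2}\lesssim\|\sigma\|_\infty^{n+2}\lesssim\|\sigma\|^2\lesssim|\log\varepsilon|^{-1/(2(n+3))}.\qquad∎$$

## 6. A remark on the direct problem

The remaining result of [CHR], Theorem 3.6, concerns the direct problem and is not needed above. Put $K_j=\sup\gamma_j/\inf\gamma_j$ and $d=\gamma_1-\gamma_2$. By minimality, solutions satisfy $\|\nabla u_j\|_{L^2(\Omega)}\le K_j^{1/2}\|[u_j]\|_{\mathcal B}$. The second equality in (8) holds for all bounded conductivities and all solutions in $H^1(\Omega)$. Hence
$$\varepsilon\le\sqrt{K_1K_2}\,\|d\|_\infty ,$$
which implies the first estimate of that theorem.

Let $\Lambda_1$ be the map for the conductivity $1$, so that $\|\Lambda_1\|\le1$. For Lipschitz conductivities, multiplication by $d$ has norm at most $\|d\|_\infty+\|\nabla d\|_\infty$ on $\mathcal B$. Therefore
$$\|(\Lambda_{\gamma_1}-\gamma_1\Lambda_1)-(\Lambda_{\gamma_2}-\gamma_2\Lambda_1)\|\le(1+\sqrt{K_1K_2})\|d\|_\infty+\|\nabla d\|_\infty .$$
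This is the second estimate of that theorem, with the $W^{1,\infty}$ norm of $d$ that appears in its proof there.

The printed statement has $\|d\|_\infty$ alone, and this cannot hold. On the unit disc take $\gamma_2=1$ and $d=\nu^{-1}\operatorname{Re}(x_1+ix_2)^\nu$ with $\nu\ge2$. Then $|\nabla d|\le1$ and $\varepsilon+\|d\|_\infty\lesssim\nu^{-1}$. But $\langle d\,\Lambda_1\cos\nu\theta,1\rangle=\pi$ and $\|\cos\nu\theta\|_{\mathcal B}\lesssim\nu^{1/2}$, so the left side is $\gtrsim\nu^{-1/2}$ for large $\nu$.
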